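\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Vacuum in steady supersonic flows with vorticity]{No interior vacuum and optimal density decay for steady supersonic flows with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that vacuum cannot begin in the interior of a classical steady planar supersonic Euler flow, whatever the size of its vorticity, entropy variation and compression. The same holds for axisymmetric flows off the axis and for self-similar flows off the zeros of the pseudo-velocity. In planar nozzles with straight or inward-bending walls we obtain the optimal density lower bound, of order $1/(1+\ell)$ in the arc length $\ell$, and an explicit breakdown criterion.
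\end{abstract}
\maketitle

2020 \textit{Mathematics Subject Classification:} 76J20, 35Q31, 35L65.

\section{Introduction}

We study $C^1$ solutions of the Euler system
\begin{equation}\label{euler}
\operatorname{div}(\rho\bu)=-\sigma\rho,\qquad
(\bu\cdot\nabla)\bu+\frac{\nabla p}{\rho}=\bff,\qquad
\bu\cdot\nabla S=0
\end{equation}
in two variables $(x,y)$. Here $\rho>0$, $p$ and $S$ are the density, pressure and entropy, and $\bu=(u,v)=q(\cos\varphi,\sin\varphi)$ is the velocity. Three classical problems take this form.
\begin{itemize}
\item[(P)] Steady planar flow: $\sigma=0$ and $\bff=-\nabla\Phi$, with a given $C^2$ potential $\Phi$.
\item[(A)] Steady axisymmetric flow with swirl velocity $w$, in the meridional half-plane $y>0$: $\sigma=v/y$, $\bff=(0,w^2/y)$, and $\bu\cdot\nabla(yw)=0$.
\item[(S)] Self-similar flow, where $(x,y)$ are the similarity variables and $\bu$ is the pseudo-velocity: $\sigma=2$ and $\bff=-\bu$.
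\end{itemize}
The equation of state is smooth. The enthalpy $i$ and temperature $T$ satisfy $di=T\,dS+dp/\rho$, and the sound speed $c$ is given by $c^2=\partial_\rho p>0$. Put $\theta=\rho\,\partial_\rho c/c$. We allow any gas with the following property.
\begin{itemize}
\item[(G)] When $\rho>0$ and $S$ range over bounded sets, $1+\theta$ has a positive lower bound, and $\theta$, $T$, $(\partial_S\log\rho)_p$ and $(\partial_S\log c)_p$ are bounded.
\end{itemize}
The main example is the polytropic gas $p=e^S\rho^\gamma$, $\gamma>1$, for which $\theta=(\gamma-1)/2$.

A flow is supersonic if its Mach number $M=q/c$ exceeds one. The Mach angle $A\in(0,\pi/2)$ is then defined by $\sin A=1/M$. We write
\[
D=\cos\varphi\,\partial_x+\sin\varphi\,\partial_y,\quad
N=-\sin\varphi\,\partial_x+\cos\varphi\,\partial_y,\quad
\partial_\pm=D\pm\tan A\,N .
\]
The fields $\partial_\pm$ give the two Mach directions. These merge at the vacuum, where the system ceases to be hyperbolic. A large data theory must therefore determine where vacuum can begin and how fast the density can decay.

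It is classical that a supersonic stream may cavitate along a wall that bends away from it \cite{CF}. For irrotational isentropic flow, Chen and Qu \cite{CQ} solved the problem of a uniform stream entering a convex duct and showed that any vacuum is attached to a wall. Wang and Xin \cite{WX} extended this to rarefactive inflows. For potential flow in a straight nozzle they also excluded vacuum in bounded regions and found a necessary and sufficient condition for global smoothness.

With vorticity there are no Riemann invariants. Lai \cite{Lai} asked whether the picture of \cite{CQ} persists for the full Euler system, and confirmed it for inflows that are small $C^1$ perturbations of a uniform state. Pandey and Raja Sekhar \cite{PR} recently treated general equations of state, again for small perturbations. See \cite{XY} for perturbations of a three-dimensional expanding flow, and \cite{LZ} for self-similar potential flow. These results concern particular expanding flows that are irrotational or nearly so. We know of no result locating the vacuum in a general rotational flow. For unsteady flow in one dimension, by contrast, density lower bounds for large classical solutions are well understood \cite{Lin,CPZ,C1,C2}.

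Our first theorem answers this question without any smallness or sign condition.

\begin{theorem}\label{thm1}
Let $(x_1,x_2)$ be any Cartesian coordinates, let $L,X>0$ and $r\ge LX$, and set
\[
\T=\{0\le x_1<X,\ |x_2|\le r-Lx_1\}.
\]
Consider a supersonic $C^1$ flow on $\T$ of type {\rm(P)}, {\rm(A)} or {\rm(S)}, for a gas satisfying {\rm(G)}. In case {\rm(P)} assume $\Phi\in C^2(\overline\T)$, and in case {\rm(A)} assume $\overline\T\subset\{y>0\}$. Suppose that $\rho$, $q$ and $1/q$ are bounded, and that both Mach directions satisfy $|dx_2|<L\,dx_1$ at every point. Then $\inf_\T\rho>0$.
\end{theorem}

Nothing is assumed about the derivatives as $x_1\to X$. For a planar polytropic flow with $\Phi=0$, the bounds on $\rho,q,1/q$ follow from Bernoulli's law. So in a nozzle of any shape, as long as $|\varphi|+A$ stays away from $\pi/2$, the first vacuum point must lie on a wall. Near a point where the flow reaches vacuum continuously with nonzero velocity, the hypotheses are automatic.

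\begin{corollary}\label{cor}
Let $O$ be open, with $O\subset\{y>0\}$ in case {\rm(A)}. Suppose that $\rho,c,\bu$ are continuous on $O$ and that, outside $V=\{\rho=0\}$, they belong to a $C^1$ flow of one of the three types, for a gas satisfying {\rm(G)}. Assume that $c=0$ and $\bu\ne0$ on $V$. Then from every point of $V$ a streamline runs upstream inside $V$, either for infinite time or until it leaves every compact subset of $O$.
\end{corollary}

We turn to the rate of decay. Let
\[
\Omega=\{0\le x<X,\ y_-(x)\le y\le y_+(x)\},\qquad 0<X\le\infty,
\]
where $y_-<y_+$ are $C^2$ functions with
\begin{equation}\label{walls}
y_+''\le0\le y_-''.
\end{equation}
This includes every straight nozzle. By a \emph{nozzle flow} we mean a $C^1$ flow on $\Omega$ of type (P), for a polytropic gas and with $\Phi=0$, that is tangent to the walls and satisfies $u>c$. No uniform lower bound on $u-c$ is required. The stagnation pressure and the area--Mach function are
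\[
p_0=p\,(1+\theta M^2)^{\frac{\gamma}{\gamma-1}},\qquad
\Sigma=\frac1M\Big(\frac{1+\theta M^2}{1+\theta}\Big)^{\frac{\gamma+1}{2(\gamma-1)}}.
\]
Both $p_0$ and $\rho q\Sigma$ are constant along streamlines \cite{CF}. Define the gradient variables
\begin{equation}\label{ab}
a=-\Sigma\cos^2\!A\,\frac{\pn p}{\gamma p},\qquad
b=-\Sigma\cos^2\!A\,\frac{\pp p}{\gamma p}.
\end{equation}
Positive values mean expansion and negative values mean compression. Fix constants $\lambda>0$ and $\Lambda\ge3\lambda$ such that
\begin{equation}\label{consts}
\lambda\ge\frac4{\gamma-1}\max_{x=0}\Sigma\,|N\log p_0|,\qquad
\Lambda\ge\max_{x=0}\big(\max\{a,b\}+\lambda A\big).
\end{equation}
These conditions involve only the inflow data.

\begin{theorem}\label{thm2}
Along every streamline of a nozzle flow,
\begin{equation}\label{opt}
\Sigma(\ell)\le\Sigma(0)+\Lambda\ell ,
\end{equation}
where $\ell$ is the arc length from the inlet. Consequently $\rho\ge C/(1+\ell)$, with a constant $C>0$ that depends only on $\gamma$ and the inflow data.
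\end{theorem}

Both the order and the constant in \eqref{opt} are sharp. For radial flow in a wedge, $\Sigma$ equals the distance from the apex divided by the sonic radius $r_*$, and $a=b=1/r_*$. Since $p_0$ is constant, we may let $\lambda\to0$ and $\Lambda\to1/r_*$, which gives equality. If \eqref{walls} holds only beyond some section, the theorem applies from that section on.

\begin{theorem}\label{thm3}
Suppose that a nozzle flow has an inlet point $Q_0$ at which
\[
\nu_0:=\lambda A-3\lambda-\min\{a,b\}>0 .
\]
Then its length is finite:
\[
X\le\frac{\Sigma(Q_0)}{\Lambda}\Big(1+\frac{4\Lambda}{\nu_0}\Big)^2 .
\]
\end{theorem}

By Theorem \ref{thm2}, this breakdown is not caused by vacuum while $u-c$ stays away from zero. When $p_0$ is constant, $\lambda$ is arbitrarily small and any compression forces breakdown. This is the necessity part of the criterion in \cite{WX}.

Our results concern classical flows. We make no claim about regions crossed by shocks or vortex sheets, about the axis in case (A), or about zeros of the pseudo-velocity in case (S).

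The paper has four sections. Section 2 explains the method and states the invariant domain behind Theorems \ref{thm2} and \ref{thm3}. Section 3 derives the Riccati equations, and Section 4 contains the proofs.

\section{Idea of the proofs}

For a nozzle flow we shall see that
\begin{equation}\label{DS}
D\Sigma=\tfrac12(a+b).
\end{equation}
Hence \eqref{opt} follows from an upper bound on $a$ and $b$. If $p_0$ is constant, then $\pp a$ is a positive multiple of $a(b-a)$, and $\pn b$ is a positive multiple of $b(a-b)$. The region $\max\{a,b\}\le\Lambda$ is then invariant, as in G.~Chen's argument for the $p$-system \cite{C1}.

A variable $p_0$ adds linear terms of either sign. They involve only the first derivative of $p_0$, in accordance with the substitution principle of Munk and Prim \cite{MP}. The works \cite{Lai,PR} control the effect of vorticity by smallness. We absorb these terms by adding a bounded function of the state to both gradient variables, a device introduced in \cite{C2} for unsteady nonisentropic flow. Here the right function is the Mach angle. It is bounded without any a priori estimate. Moreover, its derivative along a Mach line carries the same factor as the vorticity terms, a factor that blows up at the sonic state and vanishes at the vacuum. This gives one estimate for the whole supersonic range.

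\begin{theorem}\label{thm4}
Every nozzle flow satisfies $\max\{a,b\}+\lambda A\le\Lambda$ throughout $\Omega$.
\end{theorem}

Subtracting $\lambda A$ instead shows that strong compression persists. As in \cite{Lax,CPZ}, a weight together with control of the density then yields breakdown. We follow the stronger of the two compressions, changing family when necessary, and so need no second derivative of $p_0$.

In Theorem \ref{thm1} the source terms do not vanish at the vacuum, so a bounded shift cannot absorb them. We use the specific volume itself as a barrier. Once a gradient variable exceeds a large multiple of $1/(\rho q)$, the quadratic term dominates the linear coupling, whatever its sign. The two gradient variables and $1/(\rho q)$ then obey a joint maximum principle.

\section{Basic setup and the Riccati equations}

We use characteristic decompositions in the spirit of \cite{LZZ,Lai}, and derive them in full. Set
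\[
z=\sin^2\!A,\quad \mu=\tan A,\quad s=\sin A\cos A,\quad
h=\frac{z+\theta}{1-z},\quad \kappa=1-z+2zh .
\]
Thus $\mu s=z$, $s=(1-z)\mu$ and $1+h=(1+\theta)/(1-z)$. With $K=\rho c^2$, define
\[
\alpha=-\frac{\pn p}{K},\quad \beta=-\frac{\pp p}{K},\quad
\xi=\frac{\alpha+\beta}2=-\frac{Dp}{K},\quad
\eta=\frac{\alpha-\beta}2=\frac{\mu Np}{K}.
\]
System \eqref{euler} gives
\begin{equation}\label{frame}
\begin{aligned}
D\log\rho&=-\xi, & D\log q&=z\xi+\bff\cdot\bu/q^3,\\
D\varphi&=-s\eta+F,\quad & N\varphi&=(1-z)\xi-j,
\end{aligned}
\end{equation}
where $F=\bff\cdot(-v,u)/q^3$ and $j=\sigma/q+\bff\cdot\bu/q^3$. The commutator of the frame is
\begin{equation}\label{comm}
DN-ND=-(D\varphi)D-(N\varphi)N .
\end{equation}
Apply \eqref{comm} to $p$ and to $\varphi$. In the first case the terms containing $\partial_pK$ cancel, because $\eta\,Dp+\mu\xi\,Np=0$. We obtain
\begin{align}
D\eta+\mu N\xi&=\eta\,D\log\mu+\mu\xi\,D\varphi-\eta\,N\varphi-\mu\xi\,(\partial_S\log K)_p\,NS,\label{I}\\
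(1-z)(D\xi+\mu N\eta)&=\xi\,Dz-\eta\,Ns-(D\varphi)^2-(N\varphi)^2+Dj+NF.\label{II}
\end{align}
Note that
\begin{equation}\label{sum}
\begin{aligned}
\pp\alpha&=(D\xi+\mu N\eta)+(D\eta+\mu N\xi),\\
\pn\beta&=(D\xi+\mu N\eta)-(D\eta+\mu N\xi).
\end{aligned}
\end{equation}

For $C^1$ flows these computations hold in the sense of distributions, since the vector fields and all multipliers are $C^1$. If $Y$ is a $C^1$ vector field and $Yg=G$ in distributions, with $g$ and $G$ continuous, then $Yg=G$ along every integral curve of $Y$. This follows by mollification and Friedrichs' commutator lemma. The transport equations below therefore hold along the corresponding curves, and by continuity up to the boundary.

\begin{proposition}\label{prop1}
For a nozzle flow, $\omega=\gamma^{-1}\Sigma\,N\log p_0$ is constant along streamlines, and \eqref{DS} holds. With $Y_\pm=\frac{\Sigma}{\mu h}\,\partial_\pm$, we have
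\begin{align}
\pp\Sigma&=b+s\omega,\qquad Y_+A=-(b+s\omega),\label{YA}\\
Y_+a&=\big(ka-(\tfrac12-z)\omega\big)(b-a)+n\omega a,\label{Ya}
\end{align}
where
\[
k=\frac{1+h}{2sh}>1,\qquad 0<n=\frac{\kappa}{h}\le\frac{\gamma}{\theta}.
\]
The same formulas hold after exchanging $+$ with $-$, $a$ with $b$, and $\omega$ with $-\omega$.
\end{proposition}

\begin{proof}
Here $j=F=0$ and $K=\gamma p$. Let $P=\gamma^{-1}\log(p/p_0)=-\frac1{2\theta}\log(1+\theta/z)$. Differentiation gives
\begin{equation}\label{dP}
dA=\mu(z+\theta)\,dP,\quad d\log\Sigma=-(1-z)\,dP,\quad
d\log(\Sigma\cos^2\!A)=-\kappa\,dP .
\end{equation}
We also have
\[
DP=-\xi,\qquad \mu NP=\eta-\mu\omega/\Sigma,\qquad \pp P=-\beta-\mu\omega/\Sigma .
\]
Since $a=\Sigma(1-z)\alpha$ and $b=\Sigma(1-z)\beta$, this proves \eqref{DS} and \eqref{YA}. It also shows that $D\log\Sigma=N\varphi$. Applying \eqref{comm} to $\log p_0$ now gives $D\omega=0$.

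Next,
\[
D\log\mu=-h\xi,\quad Dz=-2z(z+\theta)\xi,\quad
Ns=(1-2z)(z+\theta)(\eta-\mu\omega/\Sigma).
\]
Put $G=(1-2z)h\mu\omega/\Sigma$. Then \eqref{I} and \eqref{II} become
\begin{equation}\label{pair}
\begin{aligned}
D\eta+\mu N\xi&=-(1+h)\xi\eta,\\
D\xi+\mu N\eta&=-\kappa\xi^2-(1+h-\kappa)\eta^2+G\eta .
\end{aligned}
\end{equation}
By \eqref{sum},
\begin{equation}\label{ric}
\begin{aligned}
\pp\alpha&=\tfrac12(1+h)\,\alpha(\beta-\alpha)-\kappa\alpha\beta+G\eta,\\
\pn\beta&=\tfrac12(1+h)\,\beta(\alpha-\beta)-\kappa\alpha\beta+G\eta .
\end{aligned}
\end{equation}
The last formula in \eqref{dP} now yields
\[
\pp a=\tfrac12(1+h)\,a(\beta-\alpha)+\tfrac12G(a-b)+\kappa\mu\omega a/\Sigma ,
\]
which is \eqref{Ya}. Finally, $2s\le1$ and
\[
n=\frac{(1-z)^2}{z+\theta}+2z\le\frac1\theta+2=\frac\gamma\theta .
\]
The last assertion follows from the reflection $y\mapsto-y$.
\end{proof}

\begin{proposition}\label{prop2}
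Under the hypotheses of Theorem \ref{thm1}, let
\[
\Theta=\frac1{\rho q},\qquad \bar a=\Theta\cos^2\!A\,\alpha,\qquad \bar b=\Theta\cos^2\!A\,\beta .
\]
There are constants $C_1\ge1$ and $\delta\in(0,1]$, and a function $m\ge\delta$, such that on $\T$
\begin{align}
\Big|\pp\bar a-\frac{m\bar a}{2\Theta}(\bar b-\bar a)\Big|&\le C_1(\Theta+|\bar a|+|\bar b|),\label{ga}\\
\Big|\pn\bar b-\frac{m\bar b}{2\Theta}(\bar a-\bar b)\Big|&\le C_1(\Theta+|\bar a|+|\bar b|),\label{gb}\\
\big|D\Theta-\tfrac12(\bar a+\bar b)\big|&\le C_1\Theta .\label{gc}
\end{align}
\end{proposition}

\begin{proof}
We write $O(1)$ for quantities bounded on $\T$, and $R$ for quantities of size $O(1+|\alpha|+|\beta|)$. The cone condition gives $\mu<L$. It also shows that every streamline, followed backward, reaches the compact base $\{x_1=0\}$ within a bounded length. Hence $S$ is bounded, and so is $w$ in case (A). Thus (G) applies, and $h$, $\kappa$, $j$, $F$ and $\sigma$ are bounded.

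\emph{Step 1: transversal derivatives.} By \eqref{frame}, $D\log\Theta=N\varphi+\sigma/q$. If $D\chi=0$, then \eqref{comm} gives
\[
D(\Theta N\chi)=\frac\sigma q\,\Theta N\chi .
\]
So $\Theta N\chi$ is bounded, and therefore so is $N\chi$. This applies to $S$, and to $yw$ in case (A). It also applies to the Bernoulli function $B$, which is $\frac12q^2+i+\Phi$ in case (P) and $\frac12(q^2+w^2)+i$ in case (A).

In case (S), let $B=\frac12q^2+i$. Then $DB=-q$ and $q^2D\varphi=-Np/\rho$. By \eqref{comm},
\[
D(NB)+N\varphi\,NB=qD\varphi-Nq=\frac{T\,NS-NB}{q}.
\]
Hence $D(\Theta NB)=(\Theta NB+T\,\Theta NS)/q$, and $\Theta NB$ is bounded by Gronwall's inequality.

In all three cases we conclude that $NS$ and $qNq+Np/\rho$ are bounded. Together with \eqref{frame} and (G), this gives, for $Y=D$ and for $Y=N$,
\[
Y\log\rho=\frac{Yp}K+O(1),\quad Y\log c=\theta\frac{Yp}K+O(1),\quad
Y\log q=-z\frac{Yp}K+O(1).
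\]
Since $\sin A=c/q$, it follows that
\begin{equation}\label{gA}
YA=\mu\Big((z+\theta)\frac{Yp}K+O(1)\Big),\qquad
Y\log(\Theta\cos^2\!A)=-\kappa\frac{Yp}K+O(1).
\end{equation}

\emph{Step 2: the Riccati equations.} From \eqref{gA},
\begin{gather*}
D\log\mu=-h\xi+O(1),\qquad Dz=-2z(z+\theta)\xi+O(1),\\
Ns=(1-2z)(z+\theta)\eta+O(1).
\end{gather*}
The functions $j$ and $F$ are $C^1$ functions of $(x,y,q,\varphi,w)$ on a compact set. The $D$ and $N$ derivatives of each argument are of size $R$. In particular, $N\log q=-s\eta+O(1)$. Therefore $Dj$ and $NF$ are of size $R$.

Substituting in \eqref{I} and \eqref{II}, we recover both identities in \eqref{pair}, with $G=0$, up to errors $R$. So \eqref{ric} holds with $G\eta$ replaced by $R$. By \eqref{gA},
\[
\pp\log(\Theta\cos^2\!A)=\kappa\beta+O(1),\qquad \pn\log(\Theta\cos^2\!A)=\kappa\alpha+O(1).
\]
The terms $\kappa\alpha\beta$ thus cancel in the equations for $\bar a$ and $\bar b$. This proves \eqref{ga} and \eqref{gb} with $m=(1+\theta)/(1-z)^2$, which is bounded below by (G). Finally, $D\log\Theta=(1-z)\xi+O(1)$ gives \eqref{gc}.
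\end{proof}

\section{Proof of the main theorems}

We begin with the key lemma for nozzle flows.

\begin{lemma}\label{lem}
The following statements hold at every point of a nozzle flow, and also after exchanging $(\pp,a,b)$ with $(\pn,b,a)$.
\begin{itemize}
\item[(i)] If $a\ge b$ and $a+\lambda A\ge3\lambda$, then $\pp(a+\lambda A)<0$.
\item[(ii)] If $a\le b$ and $\nu:=\lambda A-3\lambda-a>0$, then
\[
\pp\Big(\frac{\sqrt\Sigma}{\nu}\Big)\le-\frac1{2\sqrt\Sigma}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Every streamline comes from the inlet, so \eqref{consts} gives $|\omega|\le\theta\lambda/(2\gamma)$ in $\Omega$. Hence
\begin{equation}\label{small}
n|\omega|\le\frac\lambda2,\qquad |s\omega|\le\frac\lambda8,\qquad
\big|(\tfrac12-z)\omega\big|\le\frac\lambda8 .
\end{equation}
For $\varepsilon=\pm1$, equations \eqref{YA} and \eqref{Ya} give
\begin{equation}\label{key}
Y_+(a+\varepsilon\lambda A)=\big(ka-\varepsilon\lambda-(\tfrac12-z)\omega\big)(b-a)-\varepsilon\lambda(a+s\omega)+n\omega a .
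\end{equation}
In both (i) and (ii) we have $|a|>(3-\frac\pi2)\lambda>\frac98\lambda$.

For (i), take $\varepsilon=1$. Since $a>\frac98\lambda$ and $k>1$, the coefficient of $b-a$ is positive, so the first term in \eqref{key} is nonpositive. By \eqref{small}, the remaining terms add up to at most $-\frac12\lambda a+\frac18\lambda^2<0$.

For (ii), take $\varepsilon=-1$. Now $a<0$ and $|a|\ge\nu+\frac98\lambda$. The coefficient of $b-a$ is at most $-k|a|+\frac98\lambda\le-k\nu$. The remaining terms add up to at most $-\frac12\lambda|a|+\frac18\lambda^2<0$. Therefore $Y_+\nu\ge k\nu(b-a)$. Since $\mu hk=\frac{1+h}{2(1-z)}\ge\frac12$, we get
\[
\pp\log\nu\ge\frac{b-a}{2\Sigma}.
\]
Combining this with \eqref{YA},
\[
\pp\log\frac{\nu}{\sqrt\Sigma}\ge\frac{-a-s\omega}{2\Sigma}\ge\frac{\nu}{2\Sigma},
\]
which is (ii).
\end{proof}

Two facts about nozzle flows will be used below. First, $u>c$ means $|\varphi|+A<\pi/2$. Hence $\partial_\pm x>0$, and since $\pp x+\pn x=2\cos\varphi$,
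\begin{equation}\label{speed}
0<\partial_\pm x<2 .
\end{equation}
Second, $D\varphi=\frac12s(\beta-\alpha)$, so \eqref{walls} gives
\begin{equation}\label{bc}
a\le b\ \text{ on the lower wall},\qquad b\le a\ \text{ on the upper wall}.
\end{equation}
The $\pp$ lines leave the lower wall and arrive at the upper wall. The $\pn$ lines do the opposite.

\begin{proof}[Proof of Theorem \ref{thm4}]
Fix $X'<X$. Suppose that the maximum of $\max\{a,b\}+\lambda A$ on the compact set $\Omega\cap\{x\le X'\}$ exceeds $\Lambda$. By \eqref{consts}, it is attained at a point $Q$ with $x>0$. By \eqref{bc}, either $a\ge b$ at $Q$ and $Q$ is not on the lower wall, or $b\ge a$ at $Q$ and $Q$ is not on the upper wall.

In the first case, the backward $\pp$ line from $Q$ stays in the compact set for a short length. Maximality gives $\pp(a+\lambda A)\ge0$ at $Q$. This contradicts Lemma \ref{lem}(i), because $\Lambda\ge3\lambda$. The second case is symmetric.
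\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm4} and \eqref{DS}, $D\Sigma\le\Lambda$, which gives \eqref{opt}. Along a streamline $\rho q\Sigma$ is constant, and $q$ is bounded by Bernoulli's law. The bound on $\rho$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\nu=\lambda A-3\lambda-\min\{a,b\}$. Define
\[
W=\sqrt\Sigma\,\Big(\frac1\nu+\frac1{4\Lambda}\Big)\quad\text{where }\nu>0,
\]
and $W=+\infty$ elsewhere. Then $W$ is continuous with values in $(0,+\infty]$. Let $H(x)$ be the minimum of $W^2$ on the section at $x$. The function $H$ is positive and lower semicontinuous, and $H(0)\le W(Q_0)^2<\infty$.

Suppose that $H(x)$ is finite and is attained at $Q$. By \eqref{bc} and symmetry, we may assume that $a\le b$ at $Q$ and that $Q$ is not on the upper wall. The forward $\pp$ line from $Q$ then stays in $\Omega$ for a short length. Let $W_+$ be defined like $W$, with $a$ in place of $\min\{a,b\}$. Then $W\le W_+$, with equality at $Q$.

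By \eqref{YA}, \eqref{small} and Theorem \ref{thm4},
\[
\pp\sqrt\Sigma\le\frac{\Lambda+\lambda/8}{2\sqrt\Sigma}\le\frac{\Lambda}{\sqrt\Sigma}.
\]
Together with Lemma \ref{lem}(ii), this gives $\pp W_+\le-1/(4\sqrt\Sigma)$ at $Q$. Hence
\[
\pp(W_+^2)\le-\frac12\Big(\frac1\nu+\frac1{4\Lambda}\Big)<-\frac1{8\Lambda}\qquad\text{at }Q.
\]
By \eqref{speed}, $H(x+t)\le H(x)-t/(16\Lambda)$ for all sufficiently small $t>0$.

The set of $x\in[0,X)$ with $H(x)\le H(0)-x/(16\Lambda)$ is therefore relatively closed, contains $0$, and contains a right neighborhood of each of its points. So it is all of $[0,X)$. Since $H>0$, we conclude that $X\le16\Lambda\,W(Q_0)^2$, which is the stated bound.
\end{proof}

It remains to prove the local results.

\begin{proof}[Proof of Theorem \ref{thm1}]
With the constants of Proposition \ref{prop2}, put
\[
C_2=\frac{2C_1}\delta,\qquad Z=\max\{\bar a,\bar b,C_2\Theta\}>0 .
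\]
The vectors $\partial_\pm$ and $D$ have length at least one and lie in the cone $|dx_2|<L\,dx_1$. So their $x_1$ components are at least $\delta_0=(1+L^2)^{-1/2}$. Choose $C_3$ such that
\[
C_3\delta_0>\max\{3C_1,\ C_1+C_2\}.
\]

Fix $X'<X$, and suppose that $e^{-C_3x_1}Z$ attains its maximum over $\T\cap\{x_1\le X'\}$ at a point $Q$ with $x_1>0$. The backward Mach lines and the backward streamline from $Q$ stay in this set.

If $Z=\bar a$ at $Q$, then at that point
\[
\frac{m\bar a}{2\Theta}\ge C_1,\qquad \bar b\le\bar a,\qquad \Theta\le\bar a,\qquad
|\bar b|\le\bar a+(\bar a-\bar b).
\]
By \eqref{ga},
\[
\pp\bar a\le-C_1(\bar a-\bar b)+C_1\big(3\bar a+(\bar a-\bar b)\big)=3C_1\bar a .
\]
Thus $\pp(e^{-C_3x_1}\bar a)<0$ at $Q$, which contradicts maximality. The case $Z=\bar b$ is handled in the same way by \eqref{gb}. If $Z=C_2\Theta$ at $Q$, then \eqref{gc} gives $D\Theta\le(C_2+C_1)\Theta$. So $D(e^{-C_3x_1}\Theta)<0$ at $Q$, again a contradiction.

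The maximum is therefore attained on the base. Since $C_3$ does not depend on $X'$,
\[
\frac{C_2}{\rho q}\le e^{C_3X}\max_{x_1=0}Z\qquad\text{on }\T .
\]
As $q$ is bounded, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $Q\in V$ and $L>0$. Choose the $x_1$ axis in the direction of $\bu(Q)$. Take $\T$ with $r=LX$, so that $\T$ is a triangle with its vertex $Q$ removed.

If $X$ is small, continuity shows that $\rho,q,1/q$ are bounded on $\T$, that $c/q$ is small, and that $\bu/q$ is close to the $x_1$ direction. If $\T$ contained no point of $V$, Theorem \ref{thm1} would give $\inf_\T\rho>0$. This is impossible, since $\rho(Q)=0$. So $V$ meets every such small triangle. Letting $X$ and $L$ tend to zero, we see that $-\bu(Q)$ belongs to the contingent cone of $V$ at $Q$.

We now use Nagumo's theorem \cite{Au}. Suppose that $V$ is relatively closed in an open set $O$, and that a continuous vector field lies in the contingent cone of $V$ at every point of $V$. The theorem states that an integral curve contained in $V$ starts from each point of $V$, and that it can be continued in $V$ as long as it stays in a compact subset of $O$. Applying this to $-\bu$ completes the proof.
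\end{proof}

\end{document}
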